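\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\ee{\varepsilon}
\def\one{{\bf 1}}
\def\Cox{\hfill \Box}
\def\law{{\mathcal L}}
\def\eqd{\stackrel{d}{=}}

\begin{document}

\begin{center}
{\large \bf The value of the longest increasing subsequence exponent\\
for the Ultra-fat tailed random walk}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
Pemantle and Peres proved that the longest increasing subsequence of
the symmetric Ultra-fat tailed random walk has length between
$n^{0.690}$ and $n^{0.815}$. We determine the exponent $\theta$: it is
the least parameter for which an explicit sequence, built from Gamma
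functions, is a Stieltjes moment sequence. We prove that
$0.715<\theta<0.716$. The length is within $O(n^{3/5})$, in Wasserstein
distance, of a constant times $(n/T)^\theta$, where the moments of $T$
are given by the same sequence. The exponent and the limit law are
shared by every symmetric real walk with slowly varying tails.

\section{Introduction}

For $n$ independent samples from a continuous distribution, the length
of the longest increasing subsequence (LIS) is asymptotic to
$2\sqrt n$~\cite{LS,VK}. Angel, Balka and Peres~\cite{ABP} found the
same exponent $1/2$ for centered random walks of finite variance.
Heavy tails change the answer. Pemantle and Peres~\cite{PP} studied the
Ultra-fat tailed walk, in which each step outweighs all smaller steps
combined, and placed its LIS between $n^{0.690}$ and $n^{0.815}$ with
high probability. They asked for the existence of the exponent, and for
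better bounds obtained by passing a trial distribution through their
recursion. We know of no published improvement of either bound.
Simulations by Mendon\c{c}a~\cite{Men} gave the estimate
$0.716\pm0.001$ and indicated a limit law, which he left unidentified.

Here we give an exact formula for the exponent, prove that it lies in
$(0.715,0.716)$, identify the limit law, and obtain a power saving in
the error term. The formula is a supremum of zeros of explicit
determinants rather than a closed form. It also holds when the signs
of the steps are biased.

The nearest exact result is due to Adhikari, Borga, Budzinski, Da Silva
and S\'enizergues~\cite{ABBDS}. They found the exponent and proved a
scaling limit for the LIS of samples from the Brownian separable
permuton; their argument, like ours, starts from supermultiplicativity.
They suggested studying the recursive separable permutations of F\'eray
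and Rivera-Lopez~\cite{FR} as well. These have the law of the order type
of the Ultra-fat tailed walk, as one sees by inserting the steps in
decreasing order of magnitude, so our results apply to them.

Section~\ref{sec:def} states the results. Section~\ref{sec:prelim}
turns the recursion of~\cite{PP} into an evolution equation for
probability laws. The formula for the exponent is proved in
Section~\ref{sec:formula}, the numerical bounds in
Section~\ref{sec:num}, and the error term in Section~\ref{sec:rate}.
Section~\ref{sec:real} treats real walks, and
Section~\ref{sec:questions} lists what remains open.

\section{Definitions and results}
\label{sec:def}

\subsection{Ultra-fat tailed random walk}

Only the order type of the walk matters, and it has the following
description. Step $k$, which joins sites $k-1$ and $k$, has a magnitude
$M_k$ and a sign. The magnitudes are standard exponentials, each sign
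is up with probability $p\in(0,1)$ and down with probability $q=1-p$,
and all these variables are independent. For $i<j$,
$$S_i<S_j \iff \text{the step of greatest magnitude among }
i+1,\ldots,j\text{ is up.}$$
Any continuous law for the magnitudes gives the same order, so the walk
of~\cite{PP} is the case $p=1/2$. Write $L(n)$ for the length of the LIS
of $(S_1,\ldots,S_n)$.

\subsection{A sequence of moments}

For $\beta>0$ define $c_k=c_k(\beta)$ by $c_0=c_1=1$ and
\begin{equation}\label{eq:c}
c_k=\frac1{k-1}\sum_{j=1}^{k-1}
\left[q+p\,\frac{\Gamma(1+j/\beta)\,\Gamma(1+(k-j)/\beta)}
{\Gamma(1+k/\beta)}\right]c_jc_{k-j},\qquad k\ge2 .
\end{equation}
Set $\mu_k(\beta):=k!\,c_k(\beta)$ and form the Hankel determinants
$$D_k(\beta):=\det\big(\mu_{i+j}(\beta)\big)_{i,j=0}^k,\qquad
\widetilde D_k(\beta):=\det\big(\mu_{i+j+1}(\beta)\big)_{i,j=0}^k .$$
The ratio of Gamma functions lies in $(0,1]$, so by induction
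\begin{equation}\label{eq:cbound}
q^{k-1}\le c_k\le1,\qquad k\ge1 .
\end{equation}
Consequently, if a law on $[0,\infty)$ has moments $\mu_k(\beta)$, then
it has an exponential moment, it is unique, and its support is unbounded.

\subsection{Main results}

\begin{thm}\label{th:formula}
For each $p\in(0,1)$ there is a $\theta\in(0,1]$ such that
$\frac p8\,n^\theta\le\E L(n)\le e\,n^\theta$ for all $n$.
The numbers $\mu_k(\beta)$, $k\ge0$, are the moments of a law on
$[0,\infty)$ if and only if $\beta\ge\theta$. Moreover,
\begin{equation}\label{eq:theta}
\theta=\sup\big\{\beta>0:\ D_k(\beta)\widetilde D_k(\beta)=0
\text{ for some }k\big\}.
\end{equation}
\end{thm}

Let $d_2(X,Y)$ denote the least $L^2$ distance between $X$ and $Y$ over
all couplings. It equals the $L^2(0,1)$ distance between their quantile
functions.

\begin{thm}\label{th:main}
Let $p=1/2$, and let $T\ge0$ have moments $\mu_k(\theta)$.
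\begin{enumerate}[(i)]
\item $0.715<\theta<0.716$.
\item $T>0$ almost surely, and there are constants $\kappa,C>0$ such that
$$d_2\big(L(n),\ \kappa\,(n/T)^{\theta}\big)\le Cn^{3/5}
\qquad\text{for all }n .$$
\end{enumerate}
In particular $\E L(n)=cn^\theta+O(n^{3/5})$ for some $c>0$, and
$$\P\big(n^{0.715}\le L(n)\le n^{0.716}\big)\to1 .$$
\end{thm}

\section{Preliminary results}
\label{sec:prelim}

Give the sites nonnegative weights $w_i$, and let
$\Phi_n(w_1,\ldots,w_n)$ be the greatest total weight of an increasing
subsequence of $(S_1,\ldots,S_n)$, with $\Phi_0=0$. As a maximum of sums,
$\Phi_n$ is nondecreasing, convex and homogeneous in the weights. Write
$\Phi_n[\xi]$ when the weights are IID copies of $\xi\ge0$, independent
of the walk. Thus $L(n)=\Phi_n[1]$.

Suppose the sites are cut into $k$ blocks at steps that are larger than
all steps inside the blocks. The order of two sites in different blocks
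then depends only on the cutting steps. This gives the {\bf block rule}:
the optimal weight is $\Phi_k$ of the optimal weights of the blocks,
where $\Phi_k$ is formed from the cutting steps. The case $k=2$ is the
recursion of~\cite{PP}. We write $Q\xi:=\Phi_2[\xi]$; this is the sum of
two copies of $\xi$ with probability $p$, and their maximum otherwise.

For $t\ge0$ let
$$N_t:=\min\{n\ge1:M_{n+1}>t\},\qquad\Psi_t\xi:=\Phi_{N_t}[\xi].$$
The variable $N_t$ is geometric with mean $e^t$. Given $N_t=n$, the
magnitudes $M_2,\ldots,M_n$ are still IID and continuous, so $\Psi_t\xi$
is a geometric mixture of the $\Phi_n[\xi]$. In particular $\Psi_t$ is
continuous under convergence in law. We let $Q$ and $\Psi_t$ act on a
pair $(\xi,\tilde\xi)$ coordinatewise, using the same walk for both
coordinates. The law of a variable is denoted by $\law$.

\begin{pr}\label{pr:flow}
For single weights and for pairs, $\Psi_{t+s}\xi\eqd\Psi_t(\Psi_s\xi)$ and
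\begin{equation}\label{eq:flow}
\law(\Psi_t\xi)=e^{-t}\law(\xi)+\int_0^te^{-(t-s)}\law(Q\Psi_s\xi)\,ds .
\end{equation}
\end{pr}

\noindent{\sc Proof:}
Cut at all steps of magnitude greater than $s$. The blocks are IID with
optimal weights distributed as $\Psi_s\xi$. The magnitudes of the
cutting steps exceed $s$ by independent standard exponentials, so the
block rule gives the first claim. Next, the probability that the largest
step within $[1,N_t]$ has magnitude in $ds$, with $i$ sites to its left
and $j$ to its right, is
$$(1-e^{-s})^{i+j-2}e^{-s}e^{-t}\,ds
=\P(N_s=i)\,\P(N_s=j)\,e^{-(t-s)}\,ds .$$
With probability $e^{-t}$ there is no such step. This
proves~\eqref{eq:flow}.
$\Cox$

Equation~\eqref{eq:flow} is a kinetic equation of Kac type;
see~\cite{BL} for the case of linear collision rules. We also need a
weighted form of the ``new better than used'' property from~\cite{PP}.

\begin{defn}
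A positive integer valued variable $X$ is NBU if
$\P(X>a+b)\le\P(X>a)\P(X>b)$ for all integers $a,b\ge0$.
\end{defn}

Iterating this inequality, and summing it over $a$ and $b$, we get
\begin{equation}\label{eq:NBU}
\P(X>kx)\le\P(X>x)^k\quad(x\ge0,\ k=1,2,\ldots),\qquad
\E X^2\le2(\E X)^2 .
\end{equation}

\begin{lem}\label{lem:NBU}
If $\xi$ is NBU, for instance if $\xi=1$, then so are $\Phi_n[\xi]$ and
$\Psi_t\xi$.
\end{lem}

\noindent{\sc Proof:}
Let $N$ be $n$ or $N_t$, and let $\tau$ be the first $i$ with
$\Phi_i>a$. Let $y_i$ be the greatest weight of a possibly empty
increasing subsequence before $i$ to which $i$ can be appended. Then
$\{\tau=i\}=\{\Phi_{i-1}\le a,\ \xi_i>a-y_i\}$, and $y_i\le a$ on this
event. Condition on $\tau=i\le N$, on the steps up to $i$ and on the
weights before $i$. Since $\xi$ is NBU, the excess $\xi_i-(a-y_i)$ is
stochastically at most $\xi$. Also, $\Phi_N-a$ is at most the optimal
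weight on the sites $i,\ldots,N$ when $\xi_i$ is replaced by this excess.
The later steps and weights are fresh, so the conditional probability
that $\Phi_N>a+b$ is at most $\P(\Phi_N>b)$. Finally,
$\P(\tau\le N)=\P(\Phi_N>a)$.
$\Cox$

This proof applies to any walk with IID steps. The next proposition
defines $\theta$ for the rest of the paper.

\begin{pr}\label{pr:growth}
Let $m(t):=\E\Psi_t1$. There is a $\theta\in(0,1]$ with
$\frac p4e^{\theta t}\le m(t)\le e^{\theta t}$ for all $t$, and
$\frac p8n^\theta\le\E L(n)\le en^\theta$ for all $n$.
\end{pr}

\noindent{\sc Proof:}
Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\E\Psi_t\xi\ge m(t)\,\E\xi ,
\end{equation}
hence $m(t+s)\ge m(t)m(s)$. For the reverse, by~\eqref{eq:NBU} and
Markov's inequality,
$$\P\big(\Psi_s1>2km(s)/p\big)\le(p/2)^k\le\P(\Psi_{\log2}1>k),
\qquad k=0,1,\ldots$$
The second inequality comes from the event that $N_{\log2}>k$ and
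steps $2,\ldots,k+1$ are up. Thus $\Psi_s1$ is stochastically at most
$(2m(s)/p)\Psi_{\log2}1$, and
$$m(t+s)\le\tfrac2p\,m(s)\,m(t+\log2)\le\tfrac4p\,m(s)m(t),$$
where we used $\E\Psi_{\log2}\xi\le2\E\xi$. Fekete's lemma, applied to
$\log m$ and $\log(4m/p)$, gives the bounds on $m$. We have
$0<\theta\le1$ because $1<m(t)\le e^t$ for $t>0$.

Take $t=\log n$. Then $\P(N_t\ge n)\ge1/e$, so $\E L(n)\le e\,m(t)$.
Subadditivity gives $\E L(k)\le(1+k/n)\E L(n)$ for all $k$, so
$m(t)\le2\E L(n)$.
$\Cox$

The first part of the following lemma is a form of the sampling
consistency in~\cite{FR}.

\begin{lem}\label{lem:thin}
If $B$ is Bernoulli$(\ee)$ and independent of $\xi$, then
$\Phi_n[B\xi]\eqd\Phi_K[\xi]$, with $K$ an independent
Binomial$(n,\ee)$. For every $\xi\ge0$,
\begin{equation}\label{eq:upper}
\E\Phi_n[\xi]\le e\,n^\theta\int_0^\infty\P(\xi>x)^\theta\,dx .
\end{equation}
\end{lem}

\noindent{\sc Proof:}
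Given the number $K$ of sites with $B=1$, the gaps between consecutive
such sites are exchangeable. The largest steps of these gaps are
therefore in uniformly random order, and they have independent signs.
They determine the order of the $K$ sites, which proves the first claim.
It follows that $\E\Phi_n[B]\le e\,\E K^\theta\le e(n\ee)^\theta$. Now use
$\Phi_n(w)\le\int_0^\infty\Phi_n(\one_{w_1>x},\ldots,\one_{w_n>x})\,dx$.
$\Cox$

\section{Proof of the formula for the exponent}
\label{sec:formula}

Call $Z>0$ {\bf self-similar with exponent $\beta$} if
$\Psi_tZ\eqd e^{\beta t}Z$ for all $t$. We will see that $\theta$ is the
least possible exponent, much as the KPP equation has a least wave speed.
Let $F$ be the distribution function of $Z$, assumed $C^1$ on $(0,\infty)$.
That of $QZ$ is
$$QF(x):=qF(x)^2+p\int_0^xF(x-y)F'(y)\,dy .$$
Since $Q$ is 2-Lipschitz for the supremum distance between distribution
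functions, Gronwall's inequality shows that~\eqref{eq:flow} has only one
solution with a given initial law. Substituting $F(e^{-\beta t}x)$
and differentiating in $t$, we find that $Z$ is self-similar with
exponent $\beta$ if and only if
\begin{equation}\label{eq:profile}
\beta xF'(x)=F(x)-QF(x),\qquad x>0 .
\end{equation}

\begin{lem}\label{lem:series}
Let $T\ge0$ have mean one and an exponential moment. The function
$F(x)=1-\E\exp(-x^{1/\beta}T)$ solves~\eqref{eq:profile} if and only if
$\E T^k=\mu_k(\beta)$ for all $k$.
\end{lem}

\noindent{\sc Proof:}
Put $a=1/\beta$ and $f(y)=1-\E e^{-yT}$. With $y=x^a$, the equation reads
$$yf'(y)-f(y)=-qf(y)^2
-p\int_0^1f\big(y(1-s)^a\big)f'(ys^a)\,y\,as^{a-1}\,ds .$$
Both sides are holomorphic in a half-plane $\mathrm{Re}\,y>-\eta$ with
$\eta>0$, so the equation is equivalent to equality of their Taylor
coefficients at zero. Write $f(y)=\sum_{k\ge1}(-1)^{k-1}b_ky^k$, where
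$b_k=\E T^k/k!$. The coefficients of $y^k$ agree when
$$(k-1)b_k=\sum_{j=1}^{k-1}b_jb_{k-j}
\left[q+p\int_0^1(1-s)^{(k-j)a}\,ja\,s^{ja-1}\,ds\right].$$
By the Beta integral, this is~\eqref{eq:c}.
$\Cox$

\begin{lem}\label{lem:identify}
Suppose $n^{-\beta}\Phi_n[\xi]$ converges in law to a variable
$V\in(0,\infty)$. Then a constant multiple of $V^{-1/\beta}$ has moments
$\mu_k(\beta)$.
\end{lem}

\noindent{\sc Proof:}
Let $T=V^{-1/\beta}$. The variable $\Phi_{kn}[\xi]$ is at least the maximum
of $k$ independent copies of $\Phi_n[\xi]$. In the limit this gives
$\P(T>ky)\le\P(T>y)^k$, so $T$ has an exponential moment. Rescale $\xi$ so
that $\E T=1$. The variables $e^{-\beta t}\Psi_t\xi$ converge in law to
$Z=E^\beta V$, where $E$ is an independent standard exponential. By
Proposition~\ref{pr:flow} and the continuity of $\Psi_s$, this limit is
self-similar with exponent $\beta$. Since
$\P(Z\le x)=1-\E\exp(-x^{1/\beta}T)$, Lemma~\ref{lem:series} applies.
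$\Cox$

\noindent{\sc Proof of Theorem~\ref{th:formula}:}
The bounds on $\E L(n)$ are in Proposition~\ref{pr:growth}.

Suppose first that some $T\ge0$ has moments $\mu_k(\beta)$. Then the
function $F$ of Lemma~\ref{lem:series} solves~\eqref{eq:profile}. Let
$\pi=F(\infty)=\P(T>0)>0$. By~\eqref{eq:profile},
$\beta xF'(x)\to\pi-\pi^2$ as $x\to\infty$. As $F$ is bounded, $\pi=1$.
So $F$ is the distribution function of a self-similar $Z>0$ with exponent
$\beta$. By~\eqref{eq:jensen} and~\eqref{eq:NBU}, the variable
$\Psi_t(Z\wedge1)/m(t)$ has mean at least $\E(Z\wedge1)$ and second moment
at most~2, so it does not tend to zero in probability. It is
stochastically at most $e^{\beta t}Z/m(t)$. Hence $\beta\ge\theta$.

Now let $\beta>\theta$, and take weights with $\P(\xi>x)=x^{-1/\beta}$ for
$x\ge1$. Fix $\ee>0$ and split $\xi=\xi'+\xi''$, where
$\xi'=\xi\one_{\xi>\ee n^\beta}$. For large $n$, Lemma~\ref{lem:thin} gives
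$n^{-\beta}\Phi_n[\xi']\eqd\ee\,\Phi_K[\xi]$ with $K$
Binomial$(n,\ee^{-1/\beta}/n)$. As $n\to\infty$ this converges in law to a
finite variable, which vanishes with probability $\exp(-\ee^{-1/\beta})$.
Also $0\le\Phi_n[\xi]-\Phi_n[\xi']\le\Phi_n[\xi'']$, and
by~\eqref{eq:upper},
$$n^{-\beta}\,\E\Phi_n[\xi'']\le e\,n^{\theta-\beta}
\int_0^{\ee n^\beta}x^{-\theta/\beta}\,dx
=\frac{e\,\ee^{1-\theta/\beta}}{1-\theta/\beta}.$$
Since $\ee$ is arbitrary, the laws of $n^{-\beta}\Phi_n[\xi]$ are Cauchy in
the Prokhorov metric, and their limit has no atom at zero. By
Lemma~\ref{lem:identify}, the $\mu_k(\beta)$ are the moments of a law on
$[0,\infty)$. The same holds for $\beta=\theta$: let $\beta\downarrow\theta$
along a weakly convergent subsequence, using~\eqref{eq:cbound} and the
continuity of each $\mu_k$.

It remains to prove~\eqref{eq:theta}. Stieltjes' theorem (see~\cite{ST})
says that a sequence is the moment sequence of a measure on $[0,\infty)$
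with infinite support if and only if all its determinants $D_k$ and
$\widetilde D_k$ are positive. Thus all of them are positive on
$[\theta,\infty)$. For $\beta<\theta$ one of them is nonpositive at $\beta$,
and by continuity it vanishes somewhere in $[\beta,\theta)$.
$\Cox$

\section{Proof of the numerical bounds}
\label{sec:num}

From now on $p=1/2$. For $x\ge0$ write $H_\xi(x):=\E(\xi-x)_+$. Let $\xi$
have a continuous, exponentially decaying tail $G(x)=\P(\xi>x)$ with
$G(0)=1$, and put $H=H_\xi=\int_x^\infty G$. For two independent copies,
\begin{align*}
\E(\xi_1+\xi_2-x)_+&=2H(x)+\int_0^xG(y)G(x-y)\,dy ,\\
\E(\xi_1\vee\xi_2-x)_+&=2H(x)-\int_x^\infty G(y)^2\,dy .
\end{align*}
Therefore $\Delta_\beta:=2[H_{Q\xi}-H-\beta(H+xG)]$ is given by
\begin{equation}\label{eq:Delta}
\Delta_\beta(x)=\int_0^xG(y)G(x-y)\,dy-\int_x^\infty G^2
+(2-2\beta)H(x)-2\beta xG(x).
\end{equation}
The next lemma is an analogue of the Collatz--Wielandt bounds for a
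Perron eigenvalue.

\begin{lem}\label{lem:compare}
If $\Delta_\beta\ge0$ on $[0,\infty)$, then $\theta\ge\beta$. If
$\Delta_\beta\le0$ on $[0,\infty)$, then $\theta\le\beta$.
\end{lem}

\noindent{\sc Proof:}
For $x,y\ge0$, each of $(w+y-x)_+$ and $(w\vee y-x)_+$, as a function of
$w\ge0$, is a constant plus $(w-x')_+$ for some $x'\ge0$. Replacing one
argument of $Q$ at a time, we get for all integrable $\zeta,\eta\ge0$
\begin{equation}\label{eq:lip}
\sup_{x\ge0}\,(H_{Q\zeta}-H_{Q\eta})\le2\sup_{x\ge0}\,(H_\zeta-H_\eta).
\end{equation}
Let $\zeta_t=e^{\beta t}\xi$, so that
$H_{\zeta_t}(x)=e^{\beta t}H(e^{-\beta t}x)$. The hypothesis
$\Delta_\beta\ge0$ says that
$\partial_tH_{\zeta_t}\le H_{Q\zeta_t}-H_{\zeta_t}$. Hence
$$H_{\zeta_t}\le e^{-t}H+\int_0^te^{-(t-s)}H_{Q\zeta_s}\,ds .$$
By~\eqref{eq:flow}, equality holds with $\Psi_t\xi$ in place of $\zeta_t$.
By~\eqref{eq:lip}, the nonnegative, locally bounded function
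$\ee(t)=\sup_x(H_{\zeta_t}-H_{\Psi_t\xi})$ satisfies
$\ee(t)\le2\int_0^t\ee(s)\,ds$, so it vanishes. At $x=0$ this gives
$e^{\beta t}\E\xi\le\E\Psi_t\xi$, which is $O(e^{\theta t})$
by~\eqref{eq:upper}. Thus $\beta\le\theta$.

If $\Delta_\beta\le0$, the same argument gives
$\E\Psi_t\xi\le e^{\beta t}\E\xi$, and~\eqref{eq:jensen} yields
$\theta\le\beta$.
$\Cox$

\noindent{\sc Proof of Theorem~\ref{th:main}(i):}
One trial distribution serves for both bounds. With $z=e^{-x}$, take
$$G=\sum_{k=1}^5a_kz^k:=\frac{143z-12z^2-45z^3+32z^4-18z^5}{100}.$$
This is a tail function: it equals 1 at $z=1$, and on $[0,1]$ we have
$dG/dz\ge1.43-0.24z-1.35z^2+0.38z^3\ge0.22$. By~\eqref{eq:Delta},
$$\Delta_\beta=\sum_ka_k\Big[(a_k-2\beta)x
+2\sum_{j\ne k}\frac{a_j}{j-k}+\frac{2-2\beta}k\Big]z^k
-\sum_{j,k}\frac{a_ja_k}{j+k}z^{j+k}.$$
So $f_\beta(z):=\Delta_\beta/z=B(z)-A(z)\log z$ for polynomials
$A=\sum A_jz^j$ and $B$. For $\beta=0.716$ these are, exactly,
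\begin{align*}
A&=-0.00286+0.18624z+0.8469z^2-0.35584z^3+0.29016z^4,\\
B&=\tfrac{143}{75000}-0.62933z+0.3577z^2+\tfrac{80917}{300000}z^3
-0.076588z^4\\
&\qquad+0.06485z^5+\tfrac{153}{4375}z^6-0.03305z^7+0.0128z^8-0.00324z^9 .
\end{align*}
For $\beta=0.715$, add $0.002\sum a_kz^{k-1}$ to $A$ and
$0.002\sum a_kz^{k-1}/k$ to $B$. In that case $A_0=0$ and
$f_{0.715}(0+)=B(0)=143/30000$.

For $z_0\in\{1,1/2\}$ substitute $z=z_0(1-u)$ and
$-\log z=-\log z_0+\sum_{k\ge1}u^k/k$, to get
$1000f_\beta=\sum_{k\ge0}\delta_ku^k$ for $0\le u<1$. The first ten
coefficients are as follows, each to within $0.01$.
$$\begin{array}{c|rr|rr}
&\multicolumn{2}{c|}{z_0=1}&\multicolumn{2}{c}{z_0=1/2}\\
k&\beta=0.715&\beta=0.716&\beta=0.715&\beta=0.716\\ \hline
0&2.27&-0.26&3.54&-0.99\\
1&2.27&-0.26&4.69&1.66\\
2&-60.43&-62.74&-0.52&-2.10\\
3&256.54&256.10&-6.35&-7.30\\
4&-356.78&-357.96&3.00&2.29\\
5&205.43&204.98&6.36&5.80\\
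6&-86.66&-87.11&1.38&0.90\\
7&56.22&55.82&0.38&-0.03\\
8&-12.34&-12.70&-0.19&-0.54\\
9&5.18&4.86&-0.33&-0.65
\end{array}$$
For $k\ge10$ only the logarithm contributes, and
$$\delta_k=1000\sum_{j=0}^4\frac{(-z_0)^j\,j!\,A_j}{k(k-1)\cdots(k-j)} .$$
For both values of $\beta$ and all $k\ge10$, this gives $|\delta_k|<6$
when $z_0=1$. When $z_0=1/2$ it gives
$$k(k-1)\delta_k\le-93+\tfrac{424}8+\tfrac{267}{56}+\tfrac{436}{336}<0 .$$

{\em The range $0<z\le1/2$.} Use $z_0=1/2$, and let
$s_k=\delta_0+\cdots+\delta_k$. For $\beta=0.715$, the table shows that
$s_0,\ldots,s_9>0$, and the later $s_k$ decrease to
$1000f_{0.715}(0+)>0$. So $f_{0.715}/(1-u)$ has positive coefficients.
For $\beta=0.716$, the values $s_0,\ldots,s_9$ are within $0.1$ of
$$-1.0,\ \ 0.7,\ \ {-1.4},\ \ {-8.7},\ \ {-6.4},\ \ {-0.7},\ \ 0.3,\ \ 0.2,
\ \ {-0.3},\ \ {-1.0},$$
and the later ones are negative. All partial sums of $(s_k)$ are therefore
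negative, so $f_{0.716}/(1-u)^2$ has negative coefficients.

{\em The range $1/2\le z\le1$.} Use $z_0=1$, so that $0\le u\le1/2$. For
both values of $\beta$, the table and the bound $|\delta_k|<6$ give
$$-92u^6\le\sum_{k\ge6}\delta_ku^k\le-57u^6 .$$
It follows that
$$1000f_{0.716}\le-0.25-u^2\,(62.7-256.2u+357.9u^2-205u^3+57u^4).$$
The quartic is convex on $[0,1/2]$. At $1/2$ it has value $2.0125$ and
slope $-23.55$, so it is positive on the whole interval. Thus
$f_{0.716}<0$. Similarly,
$$1000f_{0.715}\ge2.2(1+u)-u^2\,(61-256u+357u^2-159u^3).$$
The cubic is convex on $[0,1/2]$, so by comparing endpoints it is at most
$61-117u$ there. Now $u^2(61-117u)\le\min\{61u^2,\,2.46\}$. The first bound
is less than $2.2$ for $u\le1/6$, and the second is less than $2.2(1+u)$
for $u\ge1/6$. Thus $f_{0.715}>0$.

Lemma~\ref{lem:compare} now gives $0.715\le\theta\le0.716$. Both
inequalities are strict. The ratio $\Delta_{0.716}/(H+xG)$ is continuous
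and negative on $[0,\infty)$ and tends to $-0.002$, so $\Delta_\beta\le0$
for some $\beta<0.716$. At the other end, replace $(a_1,a_2,\beta)$ by
$(a_1+\ee,\,a_2-\ee,\,0.715+\ee/2)$. For small $\ee>0$, $G$ is still a tail
function. Since $A_0$ remains zero, $f_\beta$ changes by $O(\ee)$ uniformly
on $[0,1]$, and so it stays positive.
$\Cox$

\section{Proof of the limit law with error term}
\label{sec:rate}

We use an $L^2$ contraction, in the tradition of Tanaka~\cite{Tan} and
R\"osler~\cite{Ros}. The difficulty here is that the growth rate of the
mean depends on the shape of the law, so normalizing by the mean creates
an extra term. In this section $C$ denotes an absolute constant, and
$$\gamma:=3\theta-\frac32-\frac1{2\sqrt3}\in(0.35,\,0.36).$$
Call $\xi\ge0$ {\bf admissible} if $0<\E\xi<\infty$ and
$\E(\Psi_t\xi)^2\le2(\E\Psi_t\xi)^2$ for all $t\ge0$. By
Lemma~\ref{lem:NBU} and~\eqref{eq:NBU}, NBU variables are admissible.

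\begin{lem}\label{lem:contract}
Let $\xi,\tilde\xi$ be admissible and coupled in any way. Set
$Y_t=\Psi_t\xi/\E\Psi_t\xi$ and $r(t)=\frac d{dt}\log\E\Psi_t\xi$, and
define $\tilde Y_t$ and $\tilde r(t)$ likewise. Then
$\|Y_t-\tilde Y_t\|_2\le Ce^{-\gamma t/2}$ for all $t$, and
$|r(t)-\tilde r(t)|\le Ce^{-\gamma t/2}$ for almost all $t$.
\end{lem}

\noindent{\sc Proof:}
Let $v(t)=\E(Y_t-\tilde Y_t)^2$. By~\eqref{eq:flow}, the first and second
moments of the pair are locally absolutely continuous in $t$. Suppressing
$t$, we have almost everywhere $r=\E QY-1$ and
$$v'=\E(QY-Q\tilde Y)^2-v-2\,\E\big[(Y-\tilde Y)(rY-\tilde r\tilde Y)\big].$$
The first term is at most $2v$. For a sum this holds because
$\E(Y-\tilde Y)=0$, and for a maximum because
$|Y_1\vee Y_2-\tilde Y_1\vee\tilde Y_2|\le\max_i|Y_i-\tilde Y_i|$.
Therefore
\begin{equation}\label{eq:v}
v'\le(1-r-\tilde r)v-(r-\tilde r)(\E Y^2-\E\tilde Y^2).
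\end{equation}
Let $y$ and $\tilde y$ be the quantile functions of $Y$ and $\tilde Y$. Then
$r=\frac12\E(Y_1\vee Y_2)=\int_0^1u\,y(u)\,du$. In $L^2(0,1)$ put
$d=y-\tilde y$, $g=u-\frac12$ and $h=y+\tilde y-2$. We have
$$r-\tilde r=\langle d,g\rangle,\qquad
\E Y^2-\E\tilde Y^2=\langle d,h\rangle,\qquad
\langle g,h\rangle=r+\tilde r-1 .$$
Also $\|d\|^2\le v$ and $\|g\|=1/\sqrt{12}$, while $\|h\|\le2$ because $Y$
and $\tilde Y$ have variance at most one. The least eigenvalue of the
quadratic form $d\mapsto\langle d,g\rangle\langle d,h\rangle$ is
$\frac12(\langle g,h\rangle-\|g\|\,\|h\|)\le0$. So~\eqref{eq:v} gives
$$v'\le\Big[\frac32+\frac1{2\sqrt3}-\frac32(r+\tilde r)\Big]v .$$
By~\eqref{eq:jensen} and Proposition~\ref{pr:growth}, both $\int_0^tr$ and
$\int_0^t\tilde r$ are at least $\theta t-\log8$. Since $v(0)\le4$, we
conclude that $v(t)\le Ce^{-\gamma t}$. Finally,
$|r-\tilde r|=|\langle d,g\rangle|\le\sqrt v$.
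$\Cox$

The following proposition, with $\xi=1$, and Lemma~\ref{lem:identify}
together prove Theorem~\ref{th:main}(ii).

\begin{pr}\label{pr:rate}
There is a square integrable $V>0$ with the following property. For each
admissible $\xi$ there is a $\lambda(\xi)>0$ such that
$$d_2\big(\Phi_n[\xi]/\lambda(\xi),\ n^\theta V\big)\le Cn^{3/5}
\qquad\text{for all }n .$$
\end{pr}

\noindent{\sc Proof:}
{\em Step 1: geometric times.} Apply Lemma~\ref{lem:contract} to the pair
$(1,\Psi_s1)$. The bound is uniform in $s$, so $\Psi_t1/m(t)$ is Cauchy for
$d_2$. Its limit $W$ has $\E W=1$ and $\E W^2\le2$. Changing the weights
changes $\Psi_s$ by at most the sum of the $N_s$ individual changes, so
$\Psi_s$ is continuous for $d_2$. Hence $\Psi_sW\eqd b(s)W$, where
$b(s)=\lim_tm(t+s)/m(t)$. We have $b(s+s')=b(s)b(s')$ and
$1/8\le b(s)e^{-\theta s}\le8$, so $b(s)=e^{\theta s}$. In particular $W$
is admissible. The number $\pi=\P(W=0)<1$ satisfies $\pi=\E\pi^{N_1}$, so
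$\pi=0$.

Now apply the lemma to $(\xi,W)$, for which $\tilde r=\theta$. Integrating
$r-\theta$ shows that
$\E\Psi_t\xi=\lambda(\xi)e^{\theta t}(1+O(e^{-\gamma t/2}))$ for some
$\lambda(\xi)>0$. Therefore
\begin{equation}\label{eq:georate}
\big\|\Psi_t\xi/\lambda(\xi)-\Psi_tW\big\|_2\le Ce^{(\theta-\gamma/2)t}.
\end{equation}

{\em Step 2: construction of $V$.} Let $T(\ell)=\min\{n:L(n)\ge\ell\}$. Fix
$y>0$ and let $e^{-t}=y\ell^{-1/\theta}$. As $\ell\to\infty$,
$$\E\big(1-y\ell^{-1/\theta}\big)^{T(\ell)-1}=\P(\Psi_t1\ge\ell)
\to\P\big(\lambda(1)W\ge y^\theta\big)$$
for all but countably many $y$. The right side tends to 1 as
$y\downarrow0$ and to 0 as $y\to\infty$. By the continuity theorem for
Laplace transforms, $\ell^{-1/\theta}T(\ell)$ converges in law to a limit in
$(0,\infty)$. Inverting, $L(n)/(\lambda(1)n^\theta)$ converges in law to some
$V\in(0,\infty)$. Mixing over $N_t$ gives $W\eqd E^\theta V$, with $E$ an
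independent standard exponential. So $\E V^2<\infty$.

Cut a long walk at its $k-1$ largest steps and let its length tend to
infinity. The block rule gives
$V\eqd\Phi_k(\rho_1^\theta V_1,\ldots,\rho_k^\theta V_k)$, where $\rho$ is
uniform on the simplex, the $V_i$ are copies of $V$, and these are all
independent of each other and of the cutting steps. Let $\Sigma_k$ be an
independent Gamma$(k)$ variable. The $\Sigma_k\rho_i$ are IID standard
exponentials, so
\begin{equation}\label{eq:exact}
\Phi_k[W]\eqd\Sigma_k^\theta\,V .
\end{equation}

{\em Step 3: fixed times.} It suffices to treat $n\ge2$. For $t=\log n$ and
$k\le2n$ we have $\P(N_t=k)\ge1/(16n)$. By~\eqref{eq:georate}
and~\eqref{eq:exact},
$$\sum_{k=1}^{2n}d_2\big(\Phi_k[\xi]/\lambda(\xi),\ \Sigma_k^\theta V\big)^2
\le Cn^{1+2\theta-\gamma}.$$
Let $j=\lceil n^{1-\gamma/3}\rceil$. Each of the windows $(n-j,n]$ and
$[n,n+j)$ contains an integer $k$ for which the distance in this sum is at
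most $Cn^{\theta-\gamma/3}$. Since $|x^\theta-1|\le|x-1|$ for $x\ge0$, such
a $k$ also satisfies
$$\|\Sigma_k^\theta-n^\theta\|_2\le n^{\theta-1}(\sqrt k+j)
\le Cn^{\theta-\gamma/3}.$$
Thus $d_2(\Phi_k[\xi]/\lambda(\xi),\,n^\theta V)\le Cn^{\theta-\gamma/3}$ for
one $k\le n$ and one $k\ge n$. The quantile function of $\Phi_n[\xi]$ lies
between those for these two indices, so the bound holds for $k=n$ as well.
Finally, $\theta-\gamma/3=\frac12+\frac1{6\sqrt3}<\frac35$.
$\Cox$

\section{Real random walks}
\label{sec:real}

Because Proposition~\ref{pr:rate} is uniform in the weights, the value of
$\theta$ carries over to walks on the line.

\begin{thm}\label{th:real}
Consider a real random walk with IID symmetric steps $X_k$ such that
$\P(|X_1|>x)$ is positive and slowly varying as $x\to\infty$. Let $L^*(n)$
be the length of its LIS. With $\theta$ and $T$ as in
Theorem~\ref{th:main}, $\E L^*(n)$ is regularly varying with index
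$\theta$, and $L^*(n)/\E L^*(n)\to T^{-\theta}/\E T^{-\theta}$ in law.
\end{thm}

\noindent{\sc Proof:}
Realize $X_k$ as $\pm g(M_k)$, using the signs of the Ultra-fat tailed
walk, where $g(s)=\inf\{x\ge0:\P(|X_1|>x)\le e^{-s}\}$. Slow variation
implies that $g(s+\delta)/g(s)\to\infty$ for each $\delta>0$.

Cut at the steps with $M_k>s$, and let $\tau_j$ be the last site of the
$j$th block. The LIS lengths of the real walk in the blocks are IID copies
of a variable $\xi_s$, independent of the cutting steps. This variable is
NBU by the proof of Lemma~\ref{lem:NBU}. The expected sum of the $|X_k|$
inside a block is $\int_0^se^{s-u}g(u)\,du=O(g(s))$, whereas the cutting
steps have sizes $g(s+E_i)$ with $E_i$ IID standard exponentials. Fix $J$.
With probability tending to one as $s\to\infty$, each cutting step within
$[1,\tau_J]$ exceeds the total size of all smaller steps there. On that
event the block rule applies, and $L^*(\tau_j)=\Phi_j[\xi_s]$ for all
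$j\le J$.

Let $k=k(n)\to\infty$ so slowly that $s=\log(n/k)\to\infty$ and this event,
with $J=k^2$, still has probability tending to one. The variable $\tau_j$
is a sum of $j$ independent geometrics of mean $e^s$. So for $y>0$ and
$0<\delta<1$, Chebyshev's inequality gives
$$\P\big(\tau_{\lfloor(1-\delta)yk\rfloor}\le\lfloor yn\rfloor
\le\tau_{\lceil(1+\delta)yk\rceil}\big)\to1 .$$
Put $b_n=\lambda(\xi_s)k^\theta$. By monotonicity and
Proposition~\ref{pr:rate}, $L^*(\lfloor yn\rfloor)/b_n\to y^\theta V$ in
law. Each $L^*(n)$ is NBU, so tightness and~\eqref{eq:NBU} give uniform
exponential tails for these ratios. Their means therefore converge to
$y^\theta\E V$, and both claims follow.
$\Cox$

\section{Further remarks and questions}
\label{sec:questions}

The method of Section~\ref{sec:num} is sharp, since the self-similar
variable $W$ has $\Delta_\theta\equiv0$. The width $0.001$ of our interval
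is due only to the choice of a trial function with five terms.

We do not know whether $\theta$ has a closed form, or is the root of a
single equation in Gamma functions as in~\cite{ABBDS}. It would also be
interesting to know how fast the largest zeros in~\eqref{eq:theta}
approach $\theta$.

We do not expect the exponent $3/5$ in the error term to be optimal. What
is the true order of $\E L(n)-cn^\theta$? Lemma~\ref{lem:contract} needs
$\theta$ to be fairly large, so a power saving for every bias $p$ seems to
require another argument.

\begin{thebibliography}{99}

\bibitem{ABBDS}
A.~Adhikari, J.~Borga, T.~Budzinski, W.~Da Silva and D.~S\'enizergues.
The longest increasing subsequence of Brownian separable permutons.
arXiv:2506.19123, 2025.

\bibitem{ABP}
O.~Angel, R.~Balka and Y.~Peres.
Increasing subsequences of random walks.
{\em Math. Proc. Cambridge Philos. Soc.} 163, 2017.

\bibitem{BL}
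F.~Bassetti and L.~Ladelli.
Self-similar solutions in one-dimensional kinetic models: a probabilistic
view. {\em Ann. Appl. Probab.} 22, 2012.

\bibitem{FR}
V.~F\'eray and K.~Rivera-Lopez.
The permuton limit of random recursive separable permutations.
{\em Confluentes Math.} 15:45--82, 2023.

\bibitem{LS}
B.~F.~Logan and L.~A.~Shepp.
A variational problem for random Young tableaux.
{\em Adv. Math.} 26, 1977.

\bibitem{Men}
J.~R.~G.~Mendon\c{c}a.
A numerical investigation into the scaling behavior of the longest
increasing subsequences of the symmetric ultra-fat tailed random walk.
{\em Phys. Lett. A} 384, 2020. arXiv:2006.00366.

\bibitem{PP}
R.~Pemantle and Y.~Peres.
Non-universality for longest increasing subsequence of a random walk.
{\em ALEA Lat. Am. J. Probab. Math. Stat.} 14:327--336, 2017.

\bibitem{Ros}
U.~R\"osler.
A limit theorem for ``Quicksort''.
{\em RAIRO Inform. Th\'eor. Appl.} 25, 1991.

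\bibitem{ST}
J.~A.~Shohat and J.~D.~Tamarkin.
{\em The Problem of Moments}. American Mathematical Society, 1943.

\bibitem{Tan}
H.~Tanaka.
An inequality for a functional of probability distributions and its
application to Kac's one-dimensional model of a Maxwellian gas.
{\em Z. Wahrsch. Verw. Gebiete} 27, 1973.

\bibitem{VK}
A.~M.~Vershik and S.~V.~Kerov.
Asymptotics of the Plancherel measure of the symmetric group and the
limiting form of Young tableaux.
{\em Dokl. Akad. Nauk SSSR} 233, 1977.

\end{thebibliography}

\end{document}
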